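\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ad}{ad}

\title{Darboux Integrability of the Discrete Toda Field Equations\\ and Difference Equations of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garifullin, Habibullin and Yangubaeva attached a Toda field equation on $\Z^2$ to a square matrix $A$. We prove that, among all real matrices with diagonal entries $2$, this equation is Darboux integrable exactly for the Cartan matrices of semisimple Lie algebras. This settles Habibullin's conjecture on Darboux integrability in the fully discrete case, together with its converse. The integrals are given by one formula for all types, and their total order is shown to be minimal. For an indecomposable affine or indefinite Cartan matrix there is no nontrivial integral at all. The proofs rest on writing the evolution of Goursat data as a difference equation of Lie type. A zero curvature representation and a Weierstrass-type formula follow for every generalised Cartan matrix.
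\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 39A36; 39A14; 37K60; 17B80; 17B67

\section{Introduction}

Let $A=(a_{ij})$ be a real $r\times r$ matrix with $a_{ii}=2$. The {\it exponential system}, or {\it Toda field equation}, defined by $A$ is
\begin{gather}\label{cont}
u^i_{xy}=\exp\Big(\sum_ja_{ij}u^j\Big),\qquad 1\le i\le r.
\end{gather}
For $r=1$ this is Liouville's equation. When $A$ is the Cartan matrix of a semisimple Lie algebra, \eqref{cont} is Darboux integrable: it has $r$ independent first integrals along each family of characteristics. Its general solution was found by Leznov and Saveliev~\cite{LS}. Shabat and Yamilov~\cite{SY} showed that no other nondegenerate matrix gives a Darboux integrable system.

Habibullin, Zheltukhin and Yangubaeva~\cite{HZY} discretised one of the variables in~\eqref{cont} by a rule that is uniform in $A$. Garifullin, Habibullin and Yangubaeva~\cite{GHY} then discretised both. In terms of the positive unknowns $\tau^i=e^{-u^i}$, their system is
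\begin{gather}\label{T}
\tau^i_{n,m}\tau^i_{n+1,m+1}-\tau^i_{n+1,m}\tau^i_{n,m+1}
=\prod_{j<i}\big(\tau^j_{n,m+1}\big)^{-a_{ij}}\prod_{j>i}\big(\tau^j_{n+1,m}\big)^{-a_{ij}}.
\end{gather}
In type $A_r$ this is Hirota's equation with open ends. The conjecture made in this work (see \cite[Conjecture~1]{HZY} and \cite{GHY,HK}) is that the discretised systems remain integrable. They should be Darboux integrable for Cartan matrices of finite type and have Lax pairs for those of affine type.

For~\eqref{T}, complete sets of integrals were found in~\cite{GHY} in types $A_2$, $B_2$, $C_2$, $G_2$ and $D_3$. Smirnov~\cite{Sm15} proved Darboux integrability for the series $A$ and $C$. Later he treated all finite types for the {\it semi-discrete} system~\cite{Sm23}. Lax pairs for several affine types are given in \cite{GHY,HK}. To our knowledge the Darboux integrability of~\eqref{T} has remained open in general, in particular for $F_4$, $E_6$, $E_7$ and $E_8$, and no lattice counterpart of the Shabat--Yamilov theorem has been proved.

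In this paper we prove that {\it system~\eqref{T} is Darboux integrable if and only if $A$ is the Cartan matrix of a semisimple Lie algebra}. Theorem~\ref{direct} gives the integrals explicitly. Theorem~\ref{converse} gives the converse, with no assumption of integrality, sign, symmetrisability or nondegeneracy on $A$. It also shows that in indecomposable affine or indefinite type there is not even one nontrivial integral. Here the lattice differs from the continuum, where a symmetrisable $A$ always has the stress-energy tensor as an integral. Proposition~\ref{lax} supplies a Lax representation in every affine type, and Theorem~\ref{weier} solves the Goursat problem for every generalised Cartan matrix.

The guiding idea comes from Vassiliou's study of a Darboux integrable wave map system~\cite{V}; see also \cite{AF,AFV}. There the first integrals are used to show that Cauchy data evolve by an {\it equation of Lie type}, that is, by a curve in a finite-dimensional Lie algebra of vector fields. This equation then reduces to a Riccati equation. We carry this to the lattice and use it in both directions. For every $A$, a row of a solution of~\eqref{T} evolves by Riccati flows and scalings drawn from one Lie algebra $\fb$. If $\fb$ is finite-dimensional, its invariants are the integrals we want. Conversely, a complete set of integrals bounds $\dim\fb$.

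Several ingredients are familiar in other settings. The elementary step of Lemma~\ref{step} is the reproduction procedure for discrete Miura opers \cite{MV,FKSZ}. The commutation rules and minors in Section~\ref{s2} are those of total positivity and geometric crystals \cite{FZ,BK}. Our integrals are close relatives of the gauge invariants of difference Drinfeld--Sokolov reduction \cite{FRS,SS}. The vector fields of Section~\ref{s3} are lattice versions of the screening operators of Feigin and Frenkel~\cite{FF}. The results from Lie theory that we quote are stated in Appendix~\ref{app}.

A {\it row} of length $N$ is a point $z=(z_0,\dots,z_N)$ of $\cR_N=(\R_{>0}^r)^{N+1}$. Rows $z$, $z'$ are {\it consecutive} if $\tau_{n,m}=z_n$ and $\tau_{n,m+1}=z'_n$ satisfy~\eqref{T} for $0\le n<N$.

\begin{definition}
An {\it $m$-integral of order $d$} is a family $F_{n,m}$, $(n,m)\in\Z^2$, of real or complex valued $C^1$ functions, each defined on a dense open subset of $\cR_d$, such that $F_{n,m+1}(z')=F_{n,m}(z)$ for all consecutive rows in their domains. It is {\it trivial} if all $dF_{n,m}$ vanish. Its {\it shifts on $\cR_N$ at level $m$} are the functions $F_{n,m}(z_n,\dots,z_{n+d})$ with $0\le n\le N-d$.
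\end{definition}

\begin{definition}
A set of $r$ $m$-integrals is {\it complete} if, for every $m$ and $N$, the differentials of all their shifts are linearly independent at some point of $\cR_N$. System~\eqref{T} is {\it Darboux integrable} if it has a complete set of $m$-integrals and a complete set of $n$-integrals, the latter being defined with columns in place of rows.
\end{definition}

One often asks for more: that the integrals be independent of $(n,m)$ and {\it essentially independent}, meaning that the matrix $\big(\partial F^i/\partial z^j_{d_i}\big)$ is generically invertible, where $d_i$ is the order of $F^i$. We construct integrals in this stronger sense and exclude them in the weaker one. Interchanging $n$ and $m$ and reversing the order of the indices preserves the form of~\eqref{T}, so it is enough to discuss $m$-integrals.

\section{The Goursat problem and the integrals}\label{s2}

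Positive values of $\tau_{n,0}$ and $\tau_{0,m}$, $n,m\ge0$, determine a unique positive solution of~\eqref{T} in the quadrant. We begin by describing how its rows evolve. On $\cR_N$ put
\begin{gather}\label{p}
p^i_n=\frac1{z^i_nz^i_{n+1}}\prod_{j<i}\big(z^j_n\big)^{-a_{ij}}\prod_{j>i}\big(z^j_{n+1}\big)^{-a_{ij}},
\qquad S^i_n=\sum_{k=0}^{n-1}p^i_k .
\end{gather}
These relations can be solved successively for $z^r_{n+1},\dots,z^1_{n+1}$. Hence $z_0$ and the $p^i_n$, $0\le n<N$, are global coordinates on $\cR_N$, taking arbitrary positive values.

For $b\ge0$ and $c>0$ define three maps of $\cR_N$, each changing only the $i$th component of a row:
\begin{gather*}
\varphi_i^b\colon z^i_n\mapsto z^i_n\big(1+bS^i_n\big),\qquad
D_i^c\colon z^i_n\mapsto cz^i_n,\qquad
R_i^c=D_i^c\circ\varphi_i^{1/c}\colon z^i_n\mapsto z^i_n\big(c+S^i_n\big).
\end{gather*}
A telescoping sum shows that $\varphi_i^b$ sends $S=S^i_n$ to $S/(1+bS)$, which is the flow of the Riccati equation $dS/db=-S^2$. It follows that $\varphi_i^b$ is the flow of $E_i$ for time $b$, and $D_i^c$ is the flow of $H_i$ for time $\log c$, where
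\begin{gather*}
E_i=\sum_nS^i_nz^i_n\,\partial_{z^i_n},\qquad H_i=\sum_nz^i_n\,\partial_{z^i_n}.
\end{gather*}
Since $D_j^c$ multiplies $S^i_n$ by $c^{-a_{ij}}$, we have
\begin{gather}\label{comm}
\varphi_i^b\circ D_j^c=D_j^c\circ\varphi_i^{\tilde b},\qquad \tilde b=bc^{-a_{ij}}.
\end{gather}

\begin{lemma}\label{step}
Rows $z$, $z'$ are consecutive if and only if
\begin{gather}\label{lie}
z'=R_r^{c_r}\circ\dots\circ R_1^{c_1}(z),\qquad c_i=z'^i_0/z^i_0 .
\end{gather}
Each $R_i^c$ is a diffeomorphism onto an open subset of $\cR_N$, and any given row lies in its image when $c$ is small.
\end{lemma}

\begin{proof}
After division by $z^i_nz^i_{n+1}$, the $i$th equation of~\eqref{T} reads
\begin{gather*}
\frac{z'^i_{n+1}}{z^i_{n+1}}-\frac{z'^i_n}{z^i_n}=p^i_n\big(z'^1,\dots,z'^{i-1},z^i,\dots,z^r\big).
\end{gather*}
Summation over $n$ shows that this is equivalent to~\eqref{lie}. The map $R_i^c$ sends $S=S^i_n$ to $1/c-1/(c+S)$. Its inverse is therefore $z^i_n\mapsto z^i_n(1/c-S^i_n)$, defined where $S^i_N<1/c$.
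\end{proof}

Equation~\eqref{lie} is our {\it difference equation of Lie type}. Its initial value is the row $m=0$, its coefficients $c_i$ are read off from the column $n=0$, and each step is a product of flows of the fixed vector fields $E_i$, $H_i$.

Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be the contragredient Lie algebra of Appendix~\ref{app}. Its generators satisfy
\begin{gather}\label{rel}
[h_i,h_j]=0,\qquad[h_j,e_i]=a_{ij}e_i,\qquad[h_j,f_i]=-a_{ij}f_i,\qquad[e_i,f_j]=\delta_{ij}h_i .
\end{gather}
Put $\fb=\fh\oplus\fn_-$, and let $\omega_i$ be the linear form on $\fb$ with $\omega_i(h_j)=\delta_{ij}$ and $\omega_i(\fn_-)=0$.

Suppose that $A$ is a generalised Cartan matrix. On any integrable $\fg$-module we then have the operators
\begin{gather*}
x_i(p)=\exp(pe_i),\qquad y_i(q)=\exp(qf_i),\qquad g_i(c)=y_i(1/c)\,c^{h_i}.
\end{gather*}
For a row $z$ put $X_n(z)=x_1(p^1_n)\cdots x_r(p^r_n)$. For a solution of~\eqref{T}, let $X_{n,m}$ be the value of $X_n$ on the $m$th row, and put
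\begin{gather*}
Y_{n,m}=g_1\big(\tau^1_{n,m+1}/\tau^1_{n,m}\big)\cdots g_r\big(\tau^r_{n,m+1}/\tau^r_{n,m}\big).
\end{gather*}

\begin{proposition}\label{lax}
If $A$ is a generalised Cartan matrix, every solution of~\eqref{T} satisfies
\begin{gather}\label{zc}
X_{n,m}Y_{n,m}=Y_{n+1,m}X_{n,m+1}
\end{gather}
in every integrable $\fg$-module.
\end{proposition}

\begin{proof}
We have
\begin{gather*}
x_i(p)g_j(c)=g_j(c)\,x_i\big(pc^{-a_{ij}}\big)\quad(i\ne j),\qquad
x_j(p)g_j(c)=g_j(c+p)\,x_j\Big(\frac p{c(c+p)}\Big).
\end{gather*}
The first identity follows from~\eqref{rel}. The second is an identity in ${\rm SL}(2)$, where $x(p)=\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)$ and $g(c)=\left(\begin{smallmatrix}c&0\\1&1/c\end{smallmatrix}\right)$.

Fix $j$ and put $\gamma_n=c+S^j_n$, so that $\gamma_n+p^j_n=\gamma_{n+1}$. Move $g_j(\gamma_n)$ through $X_n(z)$ from right to left. The parameter $p^i_n$ is multiplied by $\gamma_n^{-a_{ij}}$ for $i>j$, by $(\gamma_n\gamma_{n+1})^{-1}$ for $i=j$, and by $\gamma_{n+1}^{-a_{ij}}$ for $i<j$. By~\eqref{p} this is the effect of $R_j^c$. Thus
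\begin{gather*}
X_n(z)\,g_j(\gamma_n)=g_j(\gamma_{n+1})\,X_n\big(R_j^cz\big).
\end{gather*}
Apply this for $j=1,\dots,r$ in turn and use Lemma~\ref{step}.
\end{proof}

\begin{remark}
If $A$ is affine, the complexification of $\fg$ modulo its centre is a twisted or untwisted loop algebra \cite[Chapters~7,~8]{Kac}. Taking evaluation modules in~\eqref{zc} gives a matrix Lax representation with spectral parameter in every affine type.
\end{remark}

Let $V_i$ be the irreducible module of highest weight $\omega_i$ and $v_i$ a highest weight vector. Let $v_i^*$ be the linear form that is $1$ on $v_i$ and vanishes on the other weight spaces. Then
\begin{gather}\label{hw}
X_{n,m}v_i=v_i,\qquad v_i^*Y_{n,m}=\frac{\tau^i_{n,m+1}}{\tau^i_{n,m}}\,v_i^*,\qquad
v_i^*e_j=0\quad(j\ne i),\qquad v_i^*e_i^2=0 .
\end{gather}
If $A$ is of finite type, $V_i$ also has a lowest weight vector $\bar v_i$, whose weight we write as $-\omega_{i^*}$. Let $\nu_i$ be the least positive integer with $(s_r\cdots s_1)^{\nu_i}\omega_i=-\omega_{i^*}$, where the $s_j$ are the simple reflections; see (A5). We can now state the first main result.

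\begin{theorem}\label{direct}
Let $A$ be the Cartan matrix of a semisimple Lie algebra.
\begin{enumerate}
\item For every $i$ and $d\ge1$, the Laurent polynomial
\begin{gather}\label{F}
F^i_d(z)=z_0^{i^*}z^i_d\,\big\langle v_i^*,X_{d-1}(z)\cdots X_0(z)\,\bar v_i\big\rangle
\end{gather}
is an $m$-integral of~\eqref{T}.
\item The integrals $F^i_{d_i}$ with $d_i=\nu_i+1$ are essentially independent and form a complete set. Their orders satisfy $\sum_id_i=\dim\fb$.
\end{enumerate}
Consequently~\eqref{T} is Darboux integrable.
\end{theorem}

\begin{proof}
Put $P_m=X_{d-1,m}\cdots X_{0,m}$. By~\eqref{zc}, $P_mY_{0,m}=Y_{d,m}P_{m+1}$. The $f_j$ annihilate $\bar v_i$, so $Y_{0,m}\bar v_i=\big(\tau^{i^*}_{0,m}/\tau^{i^*}_{0,m+1}\big)\bar v_i$. Together with~\eqref{hw} this gives
\begin{gather*}
\frac{\tau^{i^*}_{0,m}}{\tau^{i^*}_{0,m+1}}\langle v_i^*,P_m\bar v_i\rangle=\frac{\tau^i_{d,m+1}}{\tau^i_{d,m}}\langle v_i^*,P_{m+1}\bar v_i\rangle,
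\end{gather*}
which is part~1.

Next we show that $F^i_{\nu_i}$ is not identically zero. The word $(s_r\cdots s_1)^{\nu_i}$ contains a reduced subword $s_{j_l}\cdots s_{j_1}$ with the same product, and this product takes $\omega_i$ to the lowest weight. By $\mathfrak{sl}(2)$ theory, applied along the corresponding chain of extremal weights, there are integers $k_t\ge0$ such that $e_{j_1}^{k_1}\cdots e_{j_l}^{k_l}\bar v_i$ is a nonzero multiple of $v_i$. Up to factorials, this multiple is the coefficient of a monomial in $\langle v_i^*,X_{\nu_i-1}\cdots X_0\bar v_i\rangle$, viewed as a polynomial in the independent variables $p^j_n$. So that polynomial is nonzero.

By~\eqref{hw},
\begin{gather*}
v_i^*X_{d-1}=v_i^*+p^i_{d-1}\,v_i^*e_i\,x_{i+1}\big(p^{i+1}_{d-1}\big)\cdots x_r\big(p^r_{d-1}\big).
\end{gather*}
The functions $z^i_dp^i_{d-1}$ and $p^l_{d-1}$, $l>i$, involve $z^j_d$ only for $j>i$. Therefore
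\begin{gather*}
\frac{\partial F^i_d}{\partial z^j_d}=0\quad(j<i),\qquad \frac{\partial F^i_d}{\partial z^i_d}=\frac{F^i_{d-1}}{z^i_{d-1}} .
\end{gather*}
For $d=d_i$ the last expression is a nonzero Laurent polynomial, which proves essential independence.

Order the variables $z^i_n$ by increasing $n$ and, for equal $n$, by decreasing $i$. The last variable on which $F^i_{d_i}(z_{n-d_i},\dots,z_n)$ depends is $z^i_n$. Distinct shifts thus have distinct last variables, and the set is complete. Finally, $\sum_i\nu_i=\dim\fn_-$ by (A5).
\end{proof}

\begin{example}
In type $A_1$ we get $F^1_2=(z_0+z_2)/z_1$, the integral of the discrete Liouville equation. In rank two write $z^1=a$, $z^2=b$. For $A_2$ the orders are $2$ and $3$, and
\begin{gather*}
F^1_2=\frac{a_2}{a_1}+\frac{a_0b_2}{a_1b_1}+\frac{b_0}{b_1}.
\end{gather*}
For $a_{12}=-2$, $a_{21}=-1$ both orders are $3$, and up to a constant factor
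\begin{gather*}
F^2_3=\frac{b_3}{b_2}+\frac{a_2b_1}{a_1b_2}+\frac{a_0b_2}{a_1b_1}+\frac{b_0}{b_1}.
\end{gather*}
In both systems the row $a=b=(1,1,1,1)$ may be followed by $a=(1,2,3,4)$, $b=(1,2,4,7)$. The displayed integrals take the values $3$ and $4$, respectively, on both rows.
\end{example}

\begin{example}
If $\fg$ is simple and $i^*=i$ for all $i$, every order equals $h/2+1$, where $h$ is the Coxeter number. Thus the systems $F_4$, $E_7$ and $E_8$ have complete sets of integrals of orders $7$, $10$ and $16$.
\end{example}

\section{Equations of Lie type and the converse}\label{s3}

Now let $A$ be any real matrix with $a_{ii}=2$. We first identify the Lie algebra behind~\eqref{lie}, and then compare its orbits with the level sets of the integrals.

List the pairs $(n,i)$, $0\le n<N$, by increasing $n$ and, for equal $n$, by decreasing $i$. If the $k$th pair is $(n,i)$, write $i_k=i$ and $p_k=p^i_n$; here $1\le k\le L=rN$. Put $w_0=z_0$, and obtain $w_k$ from $w_{k-1}$ by replacing the entry $z^i_n$ with $z^i_{n+1}$. Then $w_{rn}=z_n$, and~\eqref{p} becomes
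\begin{gather}\label{pw}
p_k=\frac1{w^i_{k-1}w^i_k}\prod_{j\ne i}\big(w^j_k\big)^{-a_{ij}},\qquad i=i_k .
\end{gather}

The subalgebra $\fb\oplus\R e_i$ is stable under $\ad e_i$, which is locally nilpotent on it because of the grading. Given $\xi\in\fb$, define $\xi_k\in\fb$ and $\kappa_k\in\R$, polynomial in $p$ and linear in $\xi$, by
\begin{gather}\label{dress}
\xi_0=\xi,\qquad \exp(p_k\ad e_{i_k})\,\xi_{k-1}=\xi_k+\kappa_ke_{i_k}.
\end{gather}
Let $\widehat\xi$ be the vector field on $\cR_N$ with $\widehat\xi(\log z^j_0)=\omega_j(\xi)$ and $\widehat\xi(p_k)=\kappa_k$.

\begin{lemma}\label{action}
The map $\xi\mapsto\widehat\xi$ is a homomorphism of Lie algebras, and
\begin{gather}\label{logw}
\widehat\xi\big(\log w^j_k\big)=\omega_j(\xi_k).
\end{gather}
In particular $\widehat h_i=H_i$ and $\widehat f_i=E_i$.
\end{lemma}

\begin{proof}
Let $i=i_k$, and let $\beta$ be the coefficient of $f_i$ in $\xi_{k-1}$. The sum of the graded components of $\fn_-$ other than $\R f_i$ is stable under $\ad e_i$. So \eqref{rel} and~\eqref{dress} give
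\begin{gather*}
\omega_j(\xi_k)=\omega_j(\xi_{k-1})+\delta_{ij}p_k\beta,\qquad
\kappa_k=-p_k\sum_ja_{ij}\omega_j(\xi_{k-1})-p_k^2\beta .
\end{gather*}
Hence $\kappa_k/p_k=-\omega_i(\xi_{k-1})-\omega_i(\xi_k)-\sum_{j\ne i}a_{ij}\omega_j(\xi_k)$. Comparison with~\eqref{pw} proves~\eqref{logw} by induction on $k$. For $\xi=h_i$ we have $\xi_k=h_i$, and for $\xi=f_i$ we have $\xi_{rn}=f_i+S^i_nh_i$. This identifies $\widehat h_i$ and $\widehat f_i$.

Let $\eta\in\fb$ have the sequences $\eta_k$, $\lambda_k$ in~\eqref{dress}. Write $e=e_{i_k}$ and $x=\exp(p_k\ad e)$. Taking the bracket of the relations~\eqref{dress} for $\xi$ and $\eta$, and differentiating them, we find
\begin{align*}
x[\xi_{k-1},\eta_{k-1}]&=[\xi_k,\eta_k]+\kappa_k[e,\eta_k]-\lambda_k[e,\xi_k],\\
x\,\widehat\xi(\eta_{k-1})&=\widehat\xi(\eta_k)-\kappa_k[e,\eta_k]+\widehat\xi(\lambda_k)e,\\
x\,\widehat\eta(\xi_{k-1})&=\widehat\eta(\xi_k)-\lambda_k[e,\xi_k]+\widehat\eta(\kappa_k)e .
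\end{align*}
Thus $\zeta_k=[\xi_k,\eta_k]+\widehat\xi(\eta_k)-\widehat\eta(\xi_k)\in\fb$ satisfies $\zeta_0=[\xi,\eta]$ and
\begin{gather*}
x\zeta_{k-1}=\zeta_k+\big[\widehat\xi,\widehat\eta\big](p_k)\,e .
\end{gather*}
So $\big[\widehat\xi,\widehat\eta\big]$ and $\widehat{[\xi,\eta]}$ agree on the $p_k$. Both annihilate $z_0$.
\end{proof}

Let $\rho_N$ be the largest dimension of the space $\big\{\widehat\xi|_z:\xi\in\fb\big\}$ as $z$ ranges over $\cR_N$. It is nondecreasing in $N$. The fields coming from $\fn_-$ annihilate $z_0$, while the $H_i$ move $z_0$ in $r$ independent directions. The corresponding largest dimension for $\fn_-$ is therefore $\rho_N-r$.

An integral is only assumed to be preserved by the whole step~\eqref{lie}, and it may depend on $m$. The next lemma shows that $\rho_N$ still limits the number of integrals.

\begin{lemma}\label{count}
Consider finitely many shifts of $m$-integrals on $\cR_N$, all at the same level. At any point where they are defined, their differentials span a space of dimension at most $r(N+1)-\rho_N$.
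\end{lemma}

\begin{proof}
Let $\Psi(z,c)$ be the result of $M$ steps~\eqref{lie} applied to $z$, with coefficients $c\in\R_{>0}^{rM}$. We claim that, for a suitable $M$, the partial differential $\partial_c\Psi$ has rank at least $\rho_N$ somewhere.

We start with Krener's accessibility argument~\cite{Kr}. Let $O$ be the open set on which $\rho_N$ is attained, and fix $z\in O$. Consider all maps $b\mapsto\varphi_{j_s}^{b_s}\circ\dots\circ\varphi_{j_1}^{b_1}(z)$ and all positive $b$ whose image lies in $O$. Choose a map and a point $b$ of the greatest rank. The rank is constant near that point, so a small neighbourhood is mapped onto a submanifold $\Sigma\subset O$. Every $E_j$ is tangent to $\Sigma$, since otherwise appending $\varphi_j$ with a small positive time would raise the rank. Brackets of the $E_j$ are then tangent to $\Sigma$ too, and Lemma~\ref{action} gives $\dim\Sigma\ge\rho_N-r$.

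Inserting further flows with small positive times does not lower the rank. So we may assume that $j_1,\dots,j_s$ consists of $M-1$ copies of $1,\dots,r$. Call the resulting map $y(b)$.

Now use~\eqref{comm} to move all the scalings in $\Psi$ to the left:
\begin{gather*}
\Psi(z,c)=D_1^{\mu_1}\circ\dots\circ D_r^{\mu_r}\circ\varphi_r^{b'_r}\circ\dots\circ\varphi_1^{b'_1}\big(y(b)\big).
\end{gather*}
Here $\mu_j$ is the product of the $M$ coefficients with index $j$. Each flow time is the reciprocal of the corresponding coefficient, multiplied by a product of real powers of the earlier coefficients. Hence both $(b,b')$ and $(b,\mu)$ are global coordinates on $\R_{>0}^{rM}$, taking arbitrary positive values, and $\log b'$ is linear in $(\log b,\log\mu)$.

Differentiate $\log\Psi$ with respect to $(\log b,\log\mu)$, and let $b'\to0$ with $b$ fixed. The terms arising from the variation of $b'$ are $O(|b'|)$. In the limit the columns are the derivatives of $\log y(b)$, which fix $z_0$, together with $H_1,\dots,H_r$. They span a space of dimension at least $\rho_N$. This proves the claim. As $\Psi$ is real analytic, the rank bound holds on a dense open set of pairs $(z,c)$.

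Suppose that $J$ of the given shifts, at level $m$, have independent differentials at a point, and hence on a nonempty open set $O'$. By Lemma~\ref{step}, $\Psi^{-1}(O')$ is open and nonempty, and every intermediate row is a submersive function of $(z,c)$. We may therefore choose $(z,c)\in\Psi^{-1}(O')$ so that the rank bound holds and the rows at levels $m-M,\dots,m$ all lie in the domains of the integrals. Near this point each of the $J$ functions, composed with $\Psi$, equals a function of $z$ alone. Their differentials thus annihilate the image of $\partial_c\Psi$, and $J\le r(N+1)-\rho_N$.
\end{proof}

It remains to compute $\rho_N$. The following lemma says that on long rows, independence over the constants becomes pointwise independence.

\begin{lemma}\label{free}
As $N\to\infty$, $\rho_N$ tends to $\dim\fb$, whether this is finite or infinite.
\end{lemma}

\begin{proof}
Identify $\fb$ with $\fg/\fn_+$. Then $\xi_k$ is the image of $\xi$ under $\exp(p_k\ad e_{i_k})\cdots\exp(p_1\ad e_{i_1})$. If $\xi\in\fn_-$ is homogeneous of height $d$, then $\omega_j(\xi_k)$ is a homogeneous polynomial of degree $d$ in $p$. If moreover $\xi\ne0$, repeated use of (A1) gives indices such that $\ad e_{j_d}\cdots\ad e_{j_1}\xi$ is a nonzero element of $\fh$. The sequence $j_1,\dots,j_d$ is a subsequence of $i_1,\dots,i_k$ for large $k$, so some $\omega_j(\xi_k)$ has a nonzero coefficient. Different heights give different degrees. Hence
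\begin{gather}\label{faith}
\text{for each nonzero $\xi\in\fn_-$, some polynomial $\omega_j(\xi_k)$ is nonzero.}
\end{gather}

Let $U\subset\fn_-$ be a finite-dimensional subspace graded by height. For any $N$ and any real $p\in\R^{rN}$ put
\begin{gather*}
K(p)=\{\xi\in U:\ \omega_j(\xi_k)=0\text{ at $p$, for all $j$ and all $k\le rN$}\}.
\end{gather*}
Choose $N$ and $p$ for which $\dim K(p)$ is least, and suppose that it is positive. By homogeneity, $K(\varepsilon p)$ has the same dimension for all $\varepsilon\ne0$. Along some sequence $\varepsilon\to0$ these subspaces converge in the Grassmannian to a subspace $K_0\ne0$. By~\eqref{faith} there are $p'\in\R^{rN'}$ and indices $j$, $k$ such that the linear form $\ell_0(\xi)=\omega_j(\xi_k)|_{p'}$ does not vanish on $K_0$.

Let $\ell_\varepsilon(\xi)$ be the value of $\omega_j(\xi_{rN+k})$ at the concatenation $(\varepsilon p,p')$. Zero parameters act trivially in~\eqref{dress}, so $\ell_\varepsilon\to\ell_0$. For small $\varepsilon$ in our sequence, $\ell_\varepsilon$ does not vanish on $K(\varepsilon p)$. But $K(\varepsilon p,p')\subset K(\varepsilon p)\cap\ker\ell_\varepsilon$, which contradicts minimality.

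So $K(p)=0$. This expresses the nonvanishing of a polynomial minor, and therefore holds for some positive $p$ as well. By~\eqref{logw}, $\rho_N\ge r+\dim U$. Since $U$ is arbitrary and $\rho_N\le\dim\fb$, the lemma follows.
\end{proof}

\begin{lemma}\label{trans}
If $A$ is an indecomposable generalised Cartan matrix not of finite type, then $\rho_N=r(N+1)$ for every $N$.
\end{lemma}

\begin{proof}
We must show that the linear forms $\kappa_1,\dots,\kappa_L$ on $\fn_-$ are independent for some positive $p$. They are polynomial in $p$, so any real $p$ will do. We work in the adjoint module, which is integrable. The common kernel of the $\kappa_k$ is
\begin{gather}\label{ker}
\{\xi\in\fn_-:\ x_{i_k}(p_k)\cdots x_{i_1}(p_1)\,\xi\in\fb\ \text{ for }1\le k\le L\}.
\end{gather}
The argument is an infinitesimal form of the fact that the Bott--Samelson variety of a reduced word has an open Borel orbit.

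Let $G_i$ be the group ${\rm SL}(2,\R)$ acting through $e_i$, $h_i$, $f_i$. It preserves $\fb\oplus\R e_i$. For $\sigma_k\in G_{i_k}$, let $\ell_k(\xi)$ be the coefficient of $e_{i_k}$ in $\sigma_k\cdots\sigma_1\xi$. By induction on $k$, the common kernel of the $\ell_k$ on $\fn_-$ is
\begin{gather}\label{ker2}
\{\xi\in\fn_-:\ \sigma_k\cdots\sigma_1\xi\in\fb\ \text{ for }1\le k\le L\}.
\end{gather}
First let $\sigma_k$ be the lift of $s_{i_k}$ from (A3). Then $\ell_k$ is nonzero on exactly one root space, that of $s_{i_1}\cdots s_{i_k}\alpha_{i_k}$. By (A2) and (A4) the word $s_{i_1}\cdots s_{i_L}=(s_r\cdots s_1)^N$ is reduced, so these $L$ roots are negative and distinct. The $\ell_k$ are thus independent on $\fn_-$, and they remain so for all nearby $\sigma_1,\dots,\sigma_L$.

Let $B$ be the group generated by the $y_j(q)$ and the $c^{h_j}$, $c\ne0$. It preserves $\fb$. The operator $x_i(p)$ commutes with $y_j(q)$ for $j\ne i$, its parameter is rescaled on passing $c^{h_j}$, and
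\begin{gather*}
x_i(p)y_i(q)=y_i\Big(\frac q{1+pq}\Big)(1+pq)^{h_i}x_i\Big(\frac p{1+pq}\Big).
\end{gather*}
Hence, for fixed $\beta\in B$, we have $x_i(p)\beta\in Bx_i(\R)$ for all but finitely many $p$. Every element of ${\rm SL}(2,\R)$ with nonzero upper left entry has the form $y_i(q)c^{h_i}x_i(p)$. So $\sigma\beta\in Bx_i(\R)$ for a dense set of $\sigma\in G_i$.

We can therefore choose $\sigma_1,\dots,\sigma_L$ successively, as close to the lifts as we wish, so that
\begin{gather*}
\sigma_k\cdots\sigma_1=\beta_k\,x_{i_k}(p_k)\cdots x_{i_1}(p_1),\qquad\beta_k\in B,\quad p_k\in\R .
\end{gather*}
For this $p$ the spaces \eqref{ker} and~\eqref{ker2} coincide and have codimension $L$.
\end{proof}

These lemmas give the second main result.

\begin{theorem}\label{converse}
Let $A$ be a real matrix with $a_{ii}=2$.
\begin{enumerate}
\item If~\eqref{T} has a complete set of $m$-integrals, of orders $d_1,\dots,d_r$, then $A$ is the Cartan matrix of a semisimple Lie algebra and $\sum_id_i\ge\dim\fb$.
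\item In that case the integrals of Theorem~{\rm\ref{direct}(2)} have the least possible total order, and every $m$-integral is functionally dependent on their shifts.
\item If $A$ is an indecomposable generalised Cartan matrix of affine or indefinite type, every $m$-integral and every $n$-integral of~\eqref{T} is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
For large $N$ a complete set has $r(N+1)-\sum_id_i$ shifts on $\cR_N$. By Lemma~\ref{count}, $\rho_N\le\sum_id_i$. By Lemma~\ref{free}, $\dim\fb\le\sum_id_i$, and so $\fg$ is finite-dimensional.

For $j\ne i$, the vector $f_j$ is a highest weight vector of weight $-a_{ji}$ for the triple $e_i$, $h_i$, $f_i$. Hence $-a_{ji}$ is a nonnegative integer. If $a_{ji}=0$, then $[f_i,f_j]=0$. In that case $f_i$ commutes with $e_j$ and $f_j$, hence with $h_j$, and $a_{ij}=0$. So $A$ is a generalised Cartan matrix, and it is of finite type by (A2). This proves part~1.

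The integrals of Theorem~\ref{direct}(2) have total order $\dim\fb$. For large $N$ we have $\rho_N=\dim\fb$, so their shifts already attain the bound of Lemma~\ref{count} at a generic point. The differential of any other integral lies in their span there. This is part~2.

Part~3 follows from Lemmas \ref{count} and~\ref{trans}, applied with any lattice point as origin.
\end{proof}

\begin{remark}
Up to notation, the semi-discrete system of~\cite{HZY} is $\partial_x\log\big(z^i_{n+1}/z^i_n\big)=p^i_n$. A smooth function on $\cR_N$ is conserved by it exactly when it is annihilated by the $H_i$ and by $\sum_iE_i$. If the rows of $A$ are distinct, these fields generate the image of $\fb$. For such $A$, Lemma~\ref{free} and the proof above show that a complete set of conserved functions forces $A$ to be of finite type. This is a converse to the theorem of~\cite{Sm23}.
\end{remark}

\section{Discrete Weierstrass representation}\label{s4}

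An equation of Lie type is solved by letting a fundamental solution in the group act on the initial value. For~\eqref{lie} the fundamental solution is $Y_{0,0}\cdots Y_{0,m-1}$. This leads to a superposition formula, the lattice counterpart of the Leznov--Saveliev solution~\cite{LS}.

\begin{theorem}[discrete Weierstrass representation]\label{weier}
Let $A$ be a generalised Cartan matrix. The solution of~\eqref{T} with arbitrary positive Goursat data $\tau_{n,0}$, $\tau_{0,m}$ is
\begin{gather}\label{W}
\tau^i_{n,m}=\tau^i_{n,0}\,\big\langle v_i^*,X_{n-1,0}\cdots X_{0,0}\;Y_{0,0}\cdots Y_{0,m-1}\,v_i\big\rangle,\qquad n,m\ge0 .
\end{gather}
Here the factors $X$ depend only on the data on $m=0$, and the factors $Y$ only on the data on $n=0$.
\end{theorem}

\begin{proof}
Applying~\eqref{zc} to every cell of the rectangle gives
\begin{gather*}
X_{n-1,0}\cdots X_{0,0}\;Y_{0,0}\cdots Y_{0,m-1}=Y_{n,0}\cdots Y_{n,m-1}\;X_{n-1,m}\cdots X_{0,m}.
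\end{gather*}
By~\eqref{hw}, the matrix coefficient of the right hand side between $v_i^*$ and $v_i$ is $\tau^i_{n,m}/\tau^i_{n,0}$.
\end{proof}

\begin{corollary}\label{per}
Let $A$ be of finite type and let $\tau$ be a positive solution on $\Z^2$. Then the infinite matrix $(\tau^i_{n,m})$ has rank at most $\dim V_i$. If in addition $\tau_{n+k,m}=\tau_{n,m+l}$ for all $n$, $m$ and some $k,l\ge1$, then the sequences $t\mapsto\tau^i_{n+tk,m+tl}$ satisfy a common linear recurrence with constant coefficients, of order at most $\dim V_i$.
\end{corollary}

\begin{proof}
Any finite submatrix lies in a translate of the quadrant, where~\eqref{W} factors it through $V_i$. So the functions $n\mapsto\tau^i_{n,m}$, $m\in\Z$, span a space of dimension at most $\dim V_i$. Under the periodicity assumption this space is stable under $n\mapsto n+2k$, and $\tau_{n+tk,m+tl}=\tau_{n+2tk,m}$. Now apply the Cayley--Hamilton theorem.
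\end{proof}

For simply laced $A$ and $k=l$, this periodic reduction is the $T$-system of the product of a Dynkin diagram with a cycle of length $2k$. Linear recurrences for such systems were predicted in \cite{P,GP} and proved there in type $A$.

\section{Concluding remarks}

The Darboux integrability of~\eqref{T} is decided by the Lie algebra $\fb$ of its difference equation of Lie type. When $\fb$ is finite-dimensional, its dimension is the least total order of a complete set of integrals. In indecomposable affine or indefinite type it has an open orbit on the rows of every length, and there are no nontrivial integrals.

Two questions remain. The system of~\cite{GHY} also makes sense when $a_{ii}\ne2$. On the lattice this cannot be normalised away, and the elementary step is no longer given by a Riccati flow, so our method does not apply. Secondly, a matrix with $a_{ii}=2$ that is not of finite type may still have some integrals, for example when~\eqref{T} contains a closed subsystem of finite type. Is this the only way in which they arise?

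\appendix
\section{Appendix: contragredient Lie algebras}\label{app}

The algebra $\fg$ is the real subalgebra generated by the Chevalley generators of Kac's algebra $\fg(A^{T})$, which is defined for an arbitrary matrix \cite[Chapter~1]{Kac}. It is graded by the lattice $\bigoplus_i\Z\alpha_i$, with $\deg e_i=\alpha_i=-\deg f_i$ and with finite-dimensional components. The $h_i$ form a basis of $\fh$. The subalgebras $\fn_+$ and $\fn_-$ are generated by the $e_i$ and the $f_i$, respectively, and are isomorphic. An element of degree $-\sum k_i\alpha_i$ is said to have {\it height} $\sum k_i$.

The matrix $A$ is a {\it generalised Cartan matrix} if its off-diagonal entries are nonpositive integers and $a_{ij}=0$ implies $a_{ji}=0$. It is of {\it finite type} if it is the Cartan matrix of a semisimple Lie algebra. A module is {\it integrable} if the $h_i$ are diagonalisable and the $e_i$, $f_i$ are locally nilpotent on it. We use the following results. In (A2)--(A5), $A$ is a generalised Cartan matrix.

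\begin{itemize}
\item[(A1)] If $\xi\in\fn_-$ commutes with every $e_i$, then $\xi=0$ \cite[Lemma~1.5]{Kac}.
\item[(A2)] The Weyl group $W$ is a Coxeter group on $s_1,\dots,s_r$, irreducible if $A$ is indecomposable. The conditions that $A$ be of finite type, that $W$ be finite and that $\dim\fg<\infty$ are equivalent \cite[Propositions~3.13 and~4.9]{Kac}.
\item[(A3)] The adjoint module and the $V_i$ are integrable. On an integrable module each triple $e_i$, $h_i$, $f_i$ integrates to a locally finite action of ${\rm SL}(2)$. The lift $y_i(1)x_i(-1)y_i(1)$ of $s_i$ maps the root space of $\alpha$ onto that of $s_i\alpha$. For a reduced word $s_{i_1}\cdots s_{i_L}$, the roots $s_{i_1}\cdots s_{i_k}\alpha_{i_k}$ are negative and distinct \cite[Chapters~3 and~10]{Kac}.
\item[(A4)] In an infinite irreducible Coxeter group, the word $(s_r\cdots s_1)^N$ is reduced for every $N$ (Speyer~\cite{Sp}).
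\item[(A5)] In finite type, some positive power of $s_r\cdots s_1$ takes $\omega_i$ to $-\omega_{i^*}$. The least exponents $\nu_i$ satisfy $\nu_i+\nu_{i^*}=h$, where $h$ is the Coxeter number of the component containing $i$ (Yang and Zelevinsky \cite[Section~1]{YZ}). In particular $\sum_i\nu_i$ is the number of positive roots.
\end{itemize}

\end{document}
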